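\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\geo}{\partial_\infty}
\newcommand{\tangle}{\angle_{\mathrm{Tits}}}
\newcommand{\Gr}{\mathrm{Grass}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Open polygons in symmetric spaces\\
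and a short proof of the stability inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kapovich, Leeb and Millson determined the vector valued side lengths of closed
polygons in a symmetric space $G/K$ of noncompact type. Their answer is a system
of linear inequalities, one for each product of Schubert classes that equals the
class of a point. We prove their theorem by calculus. If given side lengths do
not belong to a closed polygon, we take an open polygon with these side lengths
whose endpoints are as close as possible. Its first variation yields a violated
inequality, together with Schubert cycles that have a single common point. Its
second variation shows that these cycles are transversal. The argument covers all
real semisimple groups and all side lengths, regular or singular. The
generalized Thompson Conjecture follows by rescaling.
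\end{abstract}

\tableofcontents

\section{Introduction}

Which spectra can Hermitian matrices $A_1,\dots,A_n$ have if
$A_1+\dots+A_n=0$? Which singular values can matrices $g_1,\dots,g_n$ have if
$g_1\cdots g_n=1$? The first question goes back to Weyl \cite{We}, and the
survey \cite{Fu} recounts the history of both.

They are special cases of a question about polygons. Let $G$ be a connected
semisimple real Lie group of noncompact type with finite center. Let $X=G/K$ be
its symmetric space, with base point $o$ and Cartan decomposition
$\fg=\fk\oplus\fp$. Fix a closed Weyl chamber $\De$ in a maximal abelian
subspace $\fa\subset\fp$. Every ordered pair of points in $X$ has the form
$(go,ge^ho)$ with $g\in G$ and a unique $h\in\De$, its {\em $\De$-length}.
Likewise, a pair $(z,z')$ in $\fp$ has $\De$-length $h$ if $z'-z$ lies in the
adjoint orbit $Kh$.

\medskip\noindent
{\bf Problem.}
{\em Determine the sets $\cP_n(X)$ and $\cP_n(\fp)$ of those $h\in\De^n$ which
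are the $\De$-side lengths of a closed oriented $n$-gon in $X$, respectively in
$\fp$.}

\medskip
Kapovich, Leeb and Millson solved this problem in \cite{KLM}. The purpose of the
present paper is to give a much shorter proof of their solution, which consists
of the two theorems below. The first compares the two sets with each other and
with the set $\cS_n(X)$ of $\De$-weights of semistable weighted configurations
on the ideal boundary $\geo X$. (The definition is recalled in section
\ref{sec:conf} and is not needed before.)

\begin{thm}[\cite{KLM}]\label{thm:thompson}
$\cP_n(X)=\cP_n(\fp)=\cS_n(X)$.
\end{thm}

For $GL(m,\C)$ the first equality was conjectured by Thompson and proved by
Klyachko \cite{Kl2}. Proofs by Poisson geometry are given in \cite{AMW} and, for
all real groups, in \cite{EL}.

The second theorem lists the inequalities. Let $W$ be the Weyl group and let $B$
be the minimal parabolic subgroup determined by $\De$. For $0\ne Z\in\fp$ let
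$\xi_Z\in\geo X$ be the endpoint of the ray $t\mapsto e^{tZ}o$. Each fundamental
coweight $\la\in\De$ defines a {\em generalized Grassmannian}
$\Gr_\la=G\xi_\la$, the quotient of $G$ by a maximal parabolic subgroup. It is
the disjoint union of the {\em Schubert cells} $C_\mu=B\xi_\mu$, $\mu\in W\la$.
Their closures, the {\em Schubert cycles}, carry homology classes $[C_\mu]$ with
coefficients in $\Z/2\Z$, and with coefficients in $\Z$ if $G$ is complex. With
$\mu_1,\dots,\mu_n\in W\la$ one associates the inequality
\begin{equation}\label{eq:stab}
\sum_{i=1}^n\langle h_i,\mu_i\rangle\le0 .
\end{equation}

\begin{thm}[Stability inequalities, {\cite[Theorem 1.3]{KLM}}]\label{thm:main}
Let $h\in\De^n$.

(i) We have $h\in\cP_n(X)$ if and only if \eqref{eq:stab} holds for every
fundamental coweight $\la$ and all $\mu_1,\dots,\mu_n\in W\la$ with
\[ [C_{\mu_1}]\cdots[C_{\mu_n}]=[pt]\qquad\text{in }H_*(\Gr_\la;\Z/2\Z). \]

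(ii) For complex $G$ the same is true with $H_*(\Gr_\la;\Z)$ in place of
$H_*(\Gr_\la;\Z/2\Z)$.

\noindent
In both cases, every $h\in\cP_n(X)$ satisfies \eqref{eq:stab} as soon as the
product of the Schubert classes is nonzero.
\end{thm}

The difficulty lies in the sufficiency of the inequalities. In \cite{KLM} it is
proved in two stages. First, a semistable configuration is obtained from a
Harder-Narasimhan Lemma for the asymptotic slopes of convex functions, combined
with generic transversality. Second, this configuration is degenerated to a
``nice semistable'' one, and a polygon is found by a fixed point theorem for a
weak contraction of $X$. We know of no other proof of part (i).

For complex groups there is also a route through geometric invariant theory,
developed in \cite{Kl1,Be,BS,BK}; see \cite{Ku} and, for Hermitian matrices,
\cite{BVW}. In the form presented in \cite{Ku} it rests on the convexity theorem
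for momentum maps, the correspondence between zeros of the momentum map and
semistable points, the Hilbert-Mumford criterion, maximally destabilizing
subgroups and Kleiman transversality. It describes $\cP_n(\fp)$, so the Thompson
Conjecture is needed in addition to reach $\cP_n(X)$. Other systems of
inequalities for $\cP_n(\fp)$ in the real case come from \cite{OS} and
\cite{Pa}. The recent elementary treatment \cite{MPW} concerns a different
statement, the description of Hermitian triples by honeycombs.

\medskip
Our proof uses none of these tools. Suppose that $h\notin\cP_n(X)$. The open
polygons $o=x_0,x_1,\dots,x_n$ with $\De$-side lengths $h$ form a compact
manifold, and we minimize the gap $d(x_0,x_n)$ on it. At a minimum, each side
lies in a flat asymptotic to the ray from $x_0$ through $x_n$. This singles out
a point in a Grassmannian and, for each side, a Schubert cell through that
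point. The corresponding inequality is violated, and the cycles have no other
common point. The main observation is that {\em a linear relation among conormal
vectors of these cells is an infinitesimal bending of the polygon which fixes
$x_n$ to first order and narrows the gap to second order}. At a minimum there is
no such bending. Hence the cells are transversal, and the product of their
classes is $[pt]$. The only inputs are the standard facts listed in section
\ref{sec:prelim}.

Several ingredients come from earlier work. The necessity of the inequalities is
proved essentially as in \cite{KLM}, by summing the increments of a Busemann
function around the polygon. This extends the classical Rayleigh trace argument,
see \cite{Fu}. That the uniqueness of a destabilizing point leads to
intersection number one is an idea of Belkale \cite{Be}, also used in
\cite{KLM}. In $\fp$, and for complex $G$, the squared gap is the norm square of
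a momentum map. Its critical points and Hessians were studied by Kirwan
\cite{Ki} and Ness \cite{Ne}, and Paradan \cite{Pa} extracts inequalities from
the minimal stratum of a real version of their stratification. Variational
arguments at boundary points appear already in Horn's paper \cite{Ho}, see also
\cite{Kn}. The closest precedent for our second variation is due to Vergne and
Walter \cite{VW}. They use a Hessian to prove that a tangent map is bijective
over a facet of a moment cone, which is known beforehand to be polyhedral.
Finally, Lemma \ref{lem:sphere} is in substance part of the analysis of the
Iwasawa projection by Duistermaat, Kolk and Varadarajan \cite{DKV}; we include a
direct proof. What we add is that a single minimizing polygon, taken in $X$
itself, provides the violated inequality, the uniqueness and the transversality
together.

\medskip
Section \ref{sec:prelim} fixes the notation. Theorem \ref{thm:main} is proved in
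section \ref{sec:main}, and Theorem \ref{thm:thompson} is deduced from it in
section \ref{sec:conf}.

\section{Preliminaries}\label{sec:prelim}

The material in the first two subsections can be found in \cite{He}, \cite{Eb}
and \cite[ch.\ II.8--II.10]{BrH}.

\subsection{Symmetric spaces of noncompact type}

Let $\theta$ be the Cartan involution and $\kappa$ the Killing form of $\fg$. We
use the scalar product $\langle Y,Y'\rangle=-\kappa(Y,\theta Y')$ on $\fg$, and
the metric on $X$ given by its restriction to $\fp=T_oX$. For $k\in K$ we
abbreviate $\Ad(k)Y$ to $kY$. The group $K$ is transitive on the Weyl chambers
of the maximal abelian subspaces of $\fp$. For $h\in\De$ we have
$Kh\cap\fa=Wh$ and $Kh\cap\De=\{h\}$.

The fundamental coweights form the basis of $\fa$ dual to the simple roots. They
generate the cone $\De$, and their mutual scalar products are nonnegative. We
say that a fundamental coweight {\em occurs} in $S\in\De$ if its coefficient in
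$S$ is positive.

Let $\fn$ be the sum of the positive root spaces. Then $\fn\cap\fp=0$ and
$\kappa(\fn,\fn)=0$. By the Iwasawa decomposition, the group
$R=\exp(\fa)\exp(\fn)$ acts simply transitively on $X$. We have $B=Z_K(\fa)R$,
and the $\kappa$-orthogonal space of the Lie algebra of $B$ is $\fn$.

For $Z\in\fp$ the operator $\ad Z$ is self-adjoint. Let $\fu_Z\subset\fg$ be the
sum of its eigenspaces with positive eigenvalue. If $Z\neq0$, the stabilizer of
$\xi_Z$ has Lie algebra $\ker(\ad Z)\oplus\fu_Z$, whose $\kappa$-orthogonal
space is $\fu_Z$. If moreover $Z\in\De$, then $B$ fixes $\xi_Z$ and
$\fu_Z\subseteq\fn$.

\subsection{Busemann functions}

For $0\ne Z\in\fp$ let $\beta_Z$ be the Busemann function of $\xi_Z$, normalized
to vanish at $o$ and multiplied by $-\|Z\|$. It plays the role in $X$ that the
linear form $\langle Z,\cdot\rangle$ plays in $\fp$.

\begin{itemize}
\item[(B1)] $\beta_Z$ is smooth and concave. Its gradient has length $\|Z\|$ and
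points to $\xi_Z$ everywhere. In particular, the gradient at $o$ is $Z$.
\item[(B2)] For $A\in\fp$ we have $\beta_Z(e^Ao)\le\langle Z,A\rangle$, with
equality if $[A,Z]=0$.
\item[(B3)] If $g\in G$, $g\xi_Z=\xi_{Z'}$ and $\|Z\|=\|Z'\|$, then
$\beta_{Z'}(gx)-\beta_{Z'}(go)=\beta_Z(x)$ for all $x\in X$.
\end{itemize}

\subsection{Schubert cycles}

Let $\la$ be a fundamental coweight. The map $Z\mapsto\xi_Z$ is a diffeomorphism
from $K\la$ onto the closed connected manifold $M=\Gr_\la$. The tangent space of
$M$ at $\xi_Z$ is the quotient of $\fg$ by the Lie algebra of the stabilizer. So
$\kappa$ identifies the cotangent space with $\fu_Z$, and $G$ then acts on
covectors by $\Ad$. The cell $C_\mu$ is a locally closed submanifold. Since it
is a $B$-orbit,
\begin{equation}\label{eq:conormal}
\text{the conormal space of $gC_\mu$ at $g\xi_\mu$ is }\Ad(g)(\fn\cap\fu_\mu).
\end{equation}
Submanifolds are {\em transversal} at a common point if the sum of their
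conormal spaces there is direct.

We take coefficients in $\Z/2\Z$ or, if $G$ is complex, optionally in $\Z$. The
cycle $\ol C_\mu$ has a fundamental class, which restricts to the orientation
class along $C_\mu$, see \cite{BoH,DKV}. Its image in $H_*(M)$ is $[C_\mu]$.
Since $G$ is connected, all translates $g\ol C_\mu$ represent the same class. We
need two basic properties of the intersection product. Let
$I=g_1\ol C_{\mu_1}\cap\dots\cap g_n\ol C_{\mu_n}$ with $g_i\in G$.

\begin{itemize}
\item[(I1)] If $I$ is empty, then $[C_{\mu_1}]\cdots[C_{\mu_n}]=0$.
\item[(I2)] If $I$ is a single point, which lies in all the cells
$g_iC_{\mu_i}$, and if the cells are transversal there, then
$[C_{\mu_1}]\cdots[C_{\mu_n}]=[pt]$.
\end{itemize}

Indeed, the Poincar\'e dual of $[C_{\mu_i}]$ comes from a class in
$H^*(M,M-g_i\ol C_{\mu_i})$ which is the Thom class along the cell. The cup
product of these classes lies in $H^*(M,M-I)$. This group vanishes if $I$ is
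empty. In the situation of (I2), excision reduces the computation to transversal
linear subspaces meeting only in the origin. In the complex case the sign is
positive because all orientations are complex.

\section{The stability inequalities for polygons in $X$}\label{sec:main}

\subsection{Busemann functions and Schubert cycles}

\begin{lem}\label{lem:lower}
Let $h\in\De$, $\mu\in W\la$ and $g\in G$. If $Z\in K\la$ and
$\xi_Z\in g\ol C_\mu$, then
\[ \beta_Z(ge^ho)-\beta_Z(go)\ge\langle h,\mu\rangle . \]
\end{lem}

\begin{proof}
By (B3) we may assume that $g=1$. Since $\beta_{k\la}(x)=\beta_\la(k^{-1}x)$ is
continuous in $k\in K$, we may also assume that $\xi_Z=b\xi_\mu$ with $b\in B$.
The elements $e^{-th}b^{-1}e^{th}$ stay bounded for $t\ge0$, and hence so does
the distance between $b^{-1}e^{th}o$ and $e^{th}o$. By (B1)--(B3),
\[ \beta_Z(e^{th}o)=\beta_\mu(b^{-1}e^{th}o)+\mathrm{const}
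=t\langle h,\mu\rangle+O(1). \]
Thus $t\mapsto\beta_Z(e^{th}o)-t\langle h,\mu\rangle$ is a bounded concave
function on $[0,\infty)$. Such a function is nondecreasing. Compare its values
at $0$ and $1$.
\end{proof}

\begin{prop}[Necessity]\label{prop:nec}
If $h\in\cP_n(X)$ and $[C_{\mu_1}]\cdots[C_{\mu_n}]\ne0$, then \eqref{eq:stab}
holds.
\end{prop}

\begin{proof}
Write the sides of a closed polygon as $(x_{i-1},x_i)=(g_io,g_ie^{h_i}o)$. By
(I1) the cycles $g_i\ol C_{\mu_i}$ have a common point $\xi_Z$, $Z\in K\la$.
Lemma \ref{lem:lower} gives
$\sum_i\langle h_i,\mu_i\rangle\le\sum_i(\beta_Z(x_i)-\beta_Z(x_{i-1}))=0$.
\end{proof}

For the converse we need the following well-known fact.

\begin{lem}\label{lem:max}
If $\la$ occurs in $S\in\De$, then $\langle S,Z\rangle<\langle S,\la\rangle$ for
all $Z\in K\la-\{\la\}$.
\end{lem}

\begin{proof}
Let $H$ be an interior point of $\De$, and let $Z_0$ maximize
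$\langle H,\cdot\rangle$ on $K\la$. Then
$\kappa([Z_0,H],\fk)=\kappa(H,[\fk,Z_0])=0$, so $[Z_0,H]=0$ and $Z_0\in\fa$. No
positive root is negative on $Z_0$, since the corresponding reflection would
increase $\langle H,Z_0\rangle$. Hence $Z_0=\la$. By continuity,
$\langle H,Z\rangle\le\langle H,\la\rangle$ for all $H\in\De$ and $Z\in K\la$.
Now write $S=H+c\la$ with $H\in\De$ and $c>0$, and note that
$\langle\la,Z\rangle<\|\la\|^2$ for $Z\ne\la$.
\end{proof}

\subsection{Varying one side}

Fix $0\ne S\in\De$. Since $R$ fixes $\xi_S$, property (B3) shows that
\[ \chi:R\to\R,\qquad\chi(r)=\beta_S(ro), \]
is a homomorphism. For $h\in\De$ we consider the compact submanifold
\[ \cO_h=\{r\in R:\ ro\in Ke^ho\} \]
of $R$. It parametrizes the segments of $\De$-length $h$ issuing from $o$.

\begin{lem}\label{lem:sphere}
Let $r$ be a critical point of $\chi|_{\cO_h}$, and write $ro=e^Ao$ with
$A\in Kh$.

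(i) We have $\Ad(r)S=S$ and $[A,S]=0$.

(ii) For every nonzero $v\in\fu_A\cap\fu_S$ there is a smooth curve $r(t)$ in
$\cO_h$ with
\[ r(0)=r,\qquad\dot r(0)\,r^{-1}=v,\qquad
\frac{d^2}{dt^2}\Big|_{t=0}\chi(r(t))<0 . \]
\end{lem}

\begin{proof}
For $Y\in\fk$ define $r(t)\in\cO_h$ by $r(t)o=e^{tY}ro$. By (B3),
\[ \chi(r(t+s))-\chi(r(t))=\beta_S\big(\exp(s\Ad(r(t))^{-1}Y)\,o\big). \]
The gradient of $\beta_S$ at $o$ is $S$, and $\kappa(S,\fk)=0$. Therefore
\begin{equation}\label{eq:deriv}
\frac d{dt}\chi(r(t))=\kappa\big(S,\Ad(r(t))^{-1}Y\big)
=\kappa\big(\Ad(r(t))S,Y\big).
\end{equation}

(i) At $t=0$ this vanishes for all $Y\in\fk$, so $\Ad(r)S\in\fp$. We also have
$\Ad(r)S\in S+\fn$, and hence $\Ad(r)S=S$. Since $r\in e^AK$, it follows that
$e^{-\ad A}S\in\fp$. Thus the $\fk$-component $-\sinh(\ad A)S$ of this vector is
zero. As $\ad A$ is self-adjoint, this means that $[A,S]=0$.

(ii) The self-adjoint operators $\ad A$ and $\ad S$ commute. They preserve
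$\fu_A\cap\fu_S$ and are positive definite on it. So we can write
$v=(1-e^{2\ad A})u$ with $0\ne u\in\fu_A\cap\fu_S$. Take $Y=u+\theta u$. Then
\[ \Ad(e^{-A})(Y-v)=e^{\ad A}u+\theta(e^{\ad A}u)\in\fk , \]
that is, the Killing fields $Y$ and $v$ agree at the point $e^Ao=ro$. Since
$v\in\fn$ and $R$ acts simply transitively, we conclude that
$\dot r(0)r^{-1}=v$. Now differentiate \eqref{eq:deriv}, using (i) and
$\kappa(\fn,\fn)=0$:
\[ \frac{d^2}{dt^2}\Big|_{t=0}\chi(r(t))=\kappa([v,S],u+\theta u)
=\big\langle(\ad S)(1-e^{2\ad A})u,\,u\big\rangle<0 . \qedhere \]
\end{proof}

\subsection{Open polygons with minimal gap}

\begin{prop}[Sufficiency]\label{prop:suff}
Let $h\in\De^n-\cP_n(X)$. Then there are a fundamental coweight $\la$ and
$\mu_1,\dots,\mu_n\in W\la$ such that
\[ [C_{\mu_1}]\cdots[C_{\mu_n}]=[pt]\qquad\text{and}\qquad
\sum_i\langle h_i,\mu_i\rangle>0 . \]
\end{prop}

\begin{proof}
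The open polygons $o=x_0,x_1,\dots,x_n$ with $\De$-side lengths $h$ are exactly
those of the form
\[ x_i=q_io,\qquad q_i=r_1\cdots r_i,\qquad r_i\in\cO_{h_i}, \]
where $q_0=1$. By compactness, one of them minimizes $f(x_n)$, where
$f=\frac12d(o,\cdot)^2$. After rotating this polygon by an element of $K$ we
have $x_n=e^So$ with $S\in\De$. By assumption, $S\ne0$. Let $\chi$ be the
homomorphism associated with $S$.

The smooth functions $f$ and $\beta_S$ have the same gradient at $x_n$, namely
the velocity of $t\mapsto e^{tS}o$ at $t=1$. So for every smooth variation
$r_i(t)\in\cO_{h_i}$ of our polygon, with endpoint
$x_n(t)=r_1(t)\cdots r_n(t)o$, we have
\begin{equation}\label{eq:taylor}
f(x_n(t))=\mathrm{const}+\sum_i\chi(r_i(t))+O\big(d(x_n(t),x_n)^2\big).
\end{equation}

\medskip
{\em Step 1. The first variation yields a violated inequality.}
The error term in \eqref{eq:taylor} is $O(t^2)$. By minimality, each $r_i$ is
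therefore a critical point of $\chi$ on $\cO_{h_i}$. Write $r_io=e^{A_i}o$ with
$A_i\in Kh_i$. Then $[A_i,S]=0$ by Lemma \ref{lem:sphere}(i).

Let $\la$ be any fundamental coweight occurring in $S$. A root which is positive
on $\la$ is positive on $S$. Hence $\fu_\la\subseteq\fu_S$ and
$\ker(\ad S)\subseteq\ker(\ad\la)$. In particular, $A_i$ and $\la$ lie in a
common maximal abelian subspace of $\fp$. In this subspace choose a closed Weyl
chamber containing $A_i-\epsilon\la$ for all small $\epsilon\ge0$, and write it
as $k_i\De$ with $k_i\in K$. Then
\[ A_i=k_ih_i,\qquad\la=k_i\mu_i\quad\text{with }\mu_i\in W\la, \]
and $h_i-\epsilon\mu_i\in\De$ for small $\epsilon>0$. By the last property, a
positive root which is positive on $\mu_i$ is positive on $h_i$. That is,
$\fn\cap\fu_{\mu_i}\subseteq\fu_{h_i}$, and so
\begin{equation}\label{eq:V}
V_i:=k_i(\fn\cap\fu_{\mu_i})\ \subseteq\ \fu_{A_i}\cap\fu_\la
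\ \subseteq\ \fu_{A_i}\cap\fu_S .
\end{equation}
Put $g_i=q_{i-1}k_i$. Then $(x_{i-1},x_i)=(g_io,g_ie^{h_i}o)$. Moreover
$g_i\xi_{\mu_i}=\xi_\la$, because $R$ fixes $\xi_\la$. Thus all the cells
$g_iC_{\mu_i}$ pass through $\xi_\la$. By (B2) and (B3),
\begin{equation}\label{eq:violated}
\sum_i\langle h_i,\mu_i\rangle
=\sum_i\big(\beta_\la(x_i)-\beta_\la(x_{i-1})\big)
=\beta_\la(e^So)=\langle S,\la\rangle>0 .
\end{equation}

\medskip
{\em Step 2. The cycles $g_i\ol C_{\mu_i}$ meet only in $\xi_\la$.}
Let $\xi_Z$, $Z\in K\la$, be a common point. By (B2), Lemma \ref{lem:lower} and
\eqref{eq:violated},
\[ \langle S,Z\rangle\ge\beta_Z(x_n)
=\sum_i\big(\beta_Z(x_i)-\beta_Z(x_{i-1})\big)
\ge\sum_i\langle h_i,\mu_i\rangle=\langle S,\la\rangle . \]
Hence $Z=\la$ by Lemma \ref{lem:max}.

\medskip
{\em Step 3. The second variation yields transversality.}
By \eqref{eq:conormal}, the conormal space of $g_iC_{\mu_i}$ at $\xi_\la$ is
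$\Ad(q_{i-1})V_i$. Suppose that there is a relation
\[ \sum_i\Ad(q_{i-1})v_i=0 \]
with $v_i\in V_i$ not all zero. If $v_i\ne0$, let $r_i(t)$ be the curve given by
Lemma \ref{lem:sphere}(ii), which applies by \eqref{eq:V}. If $v_i=0$, let
$r_i(t)=r_i$. By the product rule,
\[ \frac d{dt}\Big|_{t=0}r_1(t)\cdots r_n(t)\,q_n^{-1}
=\sum_i\Ad(q_{i-1})v_i=0 . \]
So $\dot x_n(0)=0$, and the error term in \eqref{eq:taylor} is $O(t^4)$. It
follows that
\[ \frac{d^2}{dt^2}\Big|_{t=0}f(x_n(t))
=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}\chi(r_i(t))<0 , \]
which contradicts minimality. Thus the cells are transversal at $\xi_\la$, and
(I2) gives $[C_{\mu_1}]\cdots[C_{\mu_n}]=[pt]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:nec} and \ref{prop:suff}. Homology enters their
proofs only through (I1) and (I2). They therefore hold with coefficients in
$\Z/2\Z$ for every $G$, and with coefficients in $\Z$ for complex $G$.
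\end{proof}

\begin{ex}
If $X$ has rank one, Step 1 shows that the minimizing polygon lies on a line.
We have $V_i=\fn$ for the nondegenerate sides pointing towards $\xi_S$, and
$V_i=0$ for the others. By Step 3 there is only one side of the first kind, and
by \eqref{eq:violated} it is longer than all the others together.
\end{ex}

\begin{rem}
The proof shows that a subsystem of the inequalities suffices. Let $L$ be the
centralizer of $\la$ in $G$, and write $\mu_i=w_i\la$ with $w_i\in K$
normalizing $\fa$. The elements $r_i\in R$ centralize $S$ by Lemma
\ref{lem:sphere}(i), and hence they centralize $\la$. So $l_i=g_iw_i$ belongs to
$L$, and our transversal cells are the $L$-translates $l_iw_i^{-1}C_{\mu_i}$ of
the cells $w_i^{-1}C_{\mu_i}$ through $\xi_\la$. In Theorem \ref{thm:main} one
may therefore keep only those tuples for which such translates can be made
transversal at $\xi_\la$. For complex $G$ these are the Levi-movable tuples, and
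we recover the refinement due to Belkale and Kumar \cite{BK}.
\end{rem}

\section{Relating polygons and configurations}\label{sec:conf}

A {\em weighted configuration} consists of points $\xi_1,\dots,\xi_n\in\geo X$
with masses $m_1,\dots,m_n\ge0$. We record it by the vectors $A_i\in\fp$ of
length $m_i$ pointing to $\xi_i$. Its {\em $\De$-weights} are the $h_i\in\De$
with $A_i\in Kh_i$. Following \cite{KLM}, it is called {\em semistable} if
\[ \sum_im_i\cos\tangle(\xi_i,\eta)\le0\qquad\text{for all }\eta\in\geo X. \]
The Tits angle $\tangle(\xi,\eta)$ is the limit of the angles
$\angle_x(\xi,\eta)$ as $x$ runs out along a ray asymptotic to $\xi$
\cite[II.9.8]{BrH}. By (B1) we thus have, for $0\neq Z\in\fp$,
\[ s(A_i,Z):=\lim_{t\to+\infty}\frac{\beta_Z(e^{tA_i}o)}t
=\|Z\|\,m_i\cos\tangle(\xi_i,\xi_Z). \]
So semistability means that $\sum_is(A_i,Z)\le0$ for all $Z\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:thompson}]
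{\em $\cP_n(X)\subseteq\cP_n(\fp)$:}
Let $h\in\cP_n(X)$. The inequalities in Theorem \ref{thm:main} are homogeneous,
so for every $t>0$ there is a closed polygon $o=x_0,\dots,x_n=o$ with $\De$-side
lengths $th$. Define $A_i(t)\in Kh_i$ successively by
$x_i=e^{tA_1(t)}\cdots e^{tA_i(t)}o$. These vectors are bounded, and
$e^{tA_1(t)}\cdots e^{tA_n(t)}\in K$. Taking logarithms for small $t$ gives
$t\sum_iA_i(t)+O(t^2)\in\fk$. The $\fp$-component of this relation reads
$\sum_iA_i(t)=O(t)$. Along a suitable sequence $t\to0$, the $A_i(t)$ therefore
converge to vectors $A_i\in Kh_i$ with sum zero.

{\em $\cP_n(\fp)\subseteq\cS_n(X)$:}
If $A_i\in Kh_i$ and $\sum_iA_i=0$, then (B2) gives
$\sum_is(A_i,Z)\le\sum_i\langle Z,A_i\rangle=0$ for all $Z\ne0$.

{\em $\cS_n(X)\subseteq\cP_n(X)$:}
Let the vectors $A_i=k_ih_i$ describe a semistable configuration, and suppose
that $[C_{\mu_1}]\cdots[C_{\mu_n}]\ne0$ in $H_*(\Gr_\la;\Z/2\Z)$. By (I1) the
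cycles $k_i\ol C_{\mu_i}$ have a common point $\xi_Z$, $Z\in K\la$. Lemma
\ref{lem:lower}, applied to $th_i$, shows that
$\langle h_i,\mu_i\rangle\le s(A_i,Z)$. Summing over $i$ gives \eqref{eq:stab}.
Hence $h\in\cP_n(X)$ by Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{MPW}

\bibitem[AMW]{AMW} A.~Alekseev, E.~Meinrenken, C.~Woodward,
{\em Linearization of Poisson actions and singular values of matrix products},
Ann. Inst. Fourier 51 (2001), 1691--1717.

\bibitem[Be]{Be} P.~Belkale,
{\em Local systems on $\mathbb P^1-S$ for $S$ a finite set},
Compositio Math. 129 (2001), 67--86.

\bibitem[BK]{BK} P.~Belkale, S.~Kumar,
{\em Eigenvalue problem and a new product in cohomology of flag varieties},
Invent. Math. 166 (2006), 185--228.

\bibitem[BS]{BS} A.~Berenstein, R.~Sjamaar,
{\em Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion},
J. Amer. Math. Soc. 13 (2000), 433--466.

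\bibitem[BVW]{BVW} N.~Berline, M.~Vergne, M.~Walter,
{\em The Horn inequalities from a geometric point of view},
Enseign. Math. 63 (2017), 403--470.

\bibitem[BoH]{BoH} A.~Borel, A.~Haefliger,
{\em La classe d'homologie fondamentale d'un espace analytique},
Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem[BrH]{BrH} M.~Bridson, A.~Haefliger,
{\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[DKV]{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk, V.~S.~Varadarajan,
{\em Functions, flows and oscillatory integrals on flag manifolds and conjugacy
classes in real semisimple Lie groups}, Compositio Math. 49 (1983), 309--398.

\bibitem[Eb]{Eb} P.~Eberlein,
{\em Geometry of nonpositively curved manifolds},
University of Chicago Press, 1996.

\bibitem[EL]{EL} S.~Evens, J.-H.~Lu,
{\em Thompson's conjecture for real semi-simple Lie groups},
arXiv:math/0310098.

\bibitem[Fu]{Fu} W.~Fulton,
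{\em Eigenvalues, invariant factors, highest weights, and Schubert calculus},
Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem[He]{He} S.~Helgason,
{\em Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978.

\bibitem[Ho]{Ho} A.~Horn,
{\em Eigenvalues of sums of Hermitian matrices},
Pacific J. Math. 12 (1962), 225--241.

\bibitem[KLM]{KLM} M.~Kapovich, B.~Leeb, J.~Millson,
{\em Convex functions on symmetric spaces, side lengths of polygons and the
stability inequalities for weighted configurations at infinity},
J. Differential Geom. 81 (2009), 297--354.

\bibitem[Ki]{Ki} F.~Kirwan,
{\em Cohomology of quotients in symplectic and algebraic geometry},
Princeton University Press, 1984.

\bibitem[Kl1]{Kl1} A.~Klyachko,
{\em Stable bundles, representation theory and Hermitian operators},
Selecta Math. 4 (1998), 419--445.

\bibitem[Kl2]{Kl2} A.~Klyachko,
{\em Random walks on symmetric spaces and inequalities for matrix spectra},
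Linear Algebra Appl. 319 (2000), 37--59.

\bibitem[Kn]{Kn} A.~Knutson,
{\em The symplectic and algebraic geometry of Horn's problem},
Linear Algebra Appl. 319 (2000), 61--81.

\bibitem[Ku]{Ku} S.~Kumar,
{\em Additive eigenvalue problem (a survey)}, with an appendix by M.~Kapovich,
arXiv:1305.4697.

\bibitem[MPW]{MPW} A.~Moitra, A.~Postnikov, D.~Woodruff,
{\em Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710.

\bibitem[Ne]{Ne} L.~Ness,
{\em A stratification of the null cone via the moment map},
Amer. J. Math. 106 (1984), 1281--1329.

\bibitem[OS]{OS} L.~O'Shea, R.~Sjamaar,
{\em Moment maps and Riemannian symmetric pairs},
Math. Ann. 317 (2000), 415--457.

\bibitem[Pa]{Pa} P.-E.~Paradan,
{\em Moment polytopes in real symplectic geometry I, II},
arXiv:2012.08837 and arXiv:2111.13399.

\bibitem[VW]{VW} M.~Vergne, M.~Walter,
{\em Inequalities for moment cones of finite-dimensional representations},
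arXiv:1410.8144.

\bibitem[We]{We} H.~Weyl,
{\em Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller
Differentialgleichungen}, Math. Ann. 71 (1912), 441--479.

\end{thebibliography}

\end{document}
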